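\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tw}{\widetilde{\omega}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\JKRes}{JKRes}
\DeclareMathOperator{\EqRes}{EqRes}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\DHd}{DH}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cone}{Cone}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
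\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[Equivariant Jeffrey-Kirwan formula at singular levels]{The equivariant Jeffrey-Kirwan formula: range of validity and singular levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove two hypotheses from Szil\'agyi's equivariant Jeffrey-Kirwan formula for non-compact symplectic quotients. The circle with proper, bounded below moment map is replaced by a condition on the fixed submanifolds of certain subtori, and we prove that this condition is necessary and sufficient for the formula to hold at all generic levels. The regularity of the level is dropped. Integrals over a singular quotient, which need not have any point with finite stabilizer, are recovered from a Taylor coefficient of the residue as a function of the level. We also obtain a formula for singular hyperK\"ahler quotients.
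\end{abstract}

\section{Introduction}

Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W$, and let $S$ be a torus. Consider a connected Hamiltonian $G\times S$-manifold $(M,\omega)$ and put $\tw=\omega-\mu_{G\times S}$. When $M^{T\times S}$ is compact, the localization formula of \cite{AB}, \cite{BeV} can be taken as the definition of the integral (\cite{HP}, \cite{Sz}):
$$
\oint_M\alpha=\sum_{F\subset M^{T\times S}}\int_F\frac{\alpha|_F}{e\,\N(F|M)} .
$$
Szil\'agyi \cite[\S4.2]{Sz} extended the Jeffrey-Kirwan theorem \cite{JK} to this setting. For $M_0=\mu_G^{-1}(0)/G$ and $\alpha\in H_{G\times S}(M)$ he proved
\begin{equation}\label{eq-Sz}
\oint_{M_0}\kappa(\alpha e^{\tw})=\lim_{t\to0^+}\EqRes\Big(\frac{\varpi}{|W|}\,e^{t\rho}\oint_M\alpha e^{\tw}\Big),
\end{equation}
where $\kappa$ is the Kirwan map, $\varpi$ is the product of all roots and $\rho\in\ft^*$ is generic. (We absorb the factor $1/\vol(T)$ into the residue.) He assumes that a central circle of $G\times S$ has a proper, bounded below moment map, and that $0$ is a regular value of $\mu_G$.

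We assume neither. Let $\Sigma\subset M$ be the preimage of the fixed set $(M/G)^S$. Our standing assumptions are
\begin{enumerate}
\item[(C)] $M^{T\times S}$ is compact;
\item[(P)] the restriction of $\mu_G$ to $\Sigma$ is proper.
\end{enumerate}
The first makes $\oint_M$ meaningful. The second does the same for the quotients, uniformly in the level. Both hold in the situation of \cite{Sz}.

The equivariant residue is a sum over poles, and a pole corresponds to fixed submanifolds $N$ of a subtorus of $T\times S$. We allow each $N$ to have its own polarizing vector $\xi_N\in\ft$. For generic $\lambda\in\ft^*$ let $M_\lambda=\mu_G^{-1}(\lambda)/T$, and let $\varpi_\lambda$ be the product of the roots $\beta$ with $(\beta,\lambda)<0$. Theorem \ref{Thm-generic} says that
\begin{equation}\label{eq-generic}
\oint_{M_\lambda}\kappa_\lambda(\alpha e^{\tw+\lambda})=\EqRes^\xi\Big(\varpi_\lambda\,e^{\lambda}\oint_M\alpha e^{\tw}\Big)
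\end{equation}
holds for all $\alpha$ and all generic $\lambda$ \emph{if and only if} $\langle\mu_T,\xi_N\rangle$ is proper and bounded below on every $N$ that is essential in the sense of section \ref{sec-polar}. This condition can hold when $\mu_{T\times S}$ is not proper, and it can fail when $\mu_{T\times S}$ is proper.

Our main result, Theorem \ref{Thm-singular}, concerns the level $0$, which may be arbitrarily singular. Suppose that the condition above holds and, for simplicity, that $M_0$ is connected. If the restriction of $\alpha$ to $\mu_G^{-1}(0)$ is the pull-back of $\bar\alpha\in H_S(M_0)$, then
\begin{equation}\label{eq-main}
\EqRes^\xi\Big(\varpi_\rho\,e^{t\rho}\oint_M\alpha e^{\tw}\Big)=t^k\,v_\rho\oint_{M_0}\bar\alpha e^{\tw_0}+O(t^{k+1})\qquad(t\to0^+).
\end{equation}
Here $2k=\dim M-\dim G-\dim T-\dim M_0$, and $v_\rho$ is a symplectic volume determined by the slice representation along the open stratum of $M_0$. It follows that \eqref{eq-Sz} remains true at a singular level if the points with finite stabilizer are dense in it (Corollary \ref{Cor-stable}). Without such points \eqref{eq-Sz} is false in general, and \eqref{eq-main} replaces it. If $M$ has a circle as in \cite{Sz}, or is compact, we get a residue formula for $M_0$ with no assumption at all on the level or on the stabilizers (Corollary \ref{Cor-all}). Theorem \ref{Thm-HK} is a version for singular hyperK\"ahler quotients.

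Martens \cite{Ma1} computed equivariant volumes of non-compact quotients by symplectic cuts, also assuming a proper, bounded below component of the moment map. Ontani \cite{On1} treated orbifold quotients of vector spaces whose circle fixed locus is compact, by localizing on the quotient first and taking one residue at each pole; see \cite{On2} for an algebraic approach. We use the same order of operations. At singular levels, Jeffrey, Kiem, Kirwan and Woolf \cite{JKKW} found residue formulas for projective quotients which have stable points. A formula for compactly supported basic forms, with finite principal stabilizer on the level set, is given in \cite{KKR}, and the Witten integral of a circle action is expanded in \cite{KR}. We know of no earlier criterion like Theorem \ref{Thm-generic}, and of no earlier formula like \eqref{eq-main} for general $G$ without stable points, even when $M$ is compact. Several ideas below are borrowed. The role of semibounded moment maps comes from \cite{PW} and \cite{Ka}, and the use of a differential equation with a support condition from \cite{GLS}. The passage from $T$ to $G$ by a Thom class follows \cite{Ma2}. Approaching a singular level from nearby ones is the shift desingularization of \cite{MS}.

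The criterion concerns all generic levels at once, so it does not exclude that a formula holds at some particular levels. At a singular level we integrate classes of $H_S(M_0)$ that lift to $M$. For compact $M$ and trivial $S$ these are all classes, by \cite{Ki}. We do not treat intersection cohomology.

Section 2 fixes the residue operations. In section 3 we introduce the submanifolds $N$, define the formal integral on singular spaces, and prove the residue formula on a single $N$. Section 4 contains the theorems for generic levels, singular levels and hyperK\"ahler quotients, in this order. Section 5 gives examples.

\section{Residues}

In this section we describe the Jeffrey-Kirwan residue as an inverse Laplace transform (cf. \cite{JK}, \cite{BiV}) and recall its equivariant version from \cite{Sz}.

Put $r=\dim T$ and $q=\dim S$. Lebesgue measure on $\ft^*$ is normalized by the weight lattice. A polynomial $P\in\R[\ft]$ defines a differential operator $P(\partial)$ on $\ft^*$. Signs and constants are such that a complex line of weight $\beta$ has Euler class $\beta$, moment image $\R_{\geq0}\beta$ and $\int_\C e^{\tw}=1/\beta$. Integrals over orbifolds include the inverse order of the generic stabilizer.

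\subsection{Jeffrey-Kirwan residue}

A \emph{fraction} is a function $\phi=Pe^{\nu}/\prod_{i=1}^n\beta_i$ with $P\in\R[\ft]$ and $\nu,\beta_i\in\ft^*$. Let $\xi\in\ft$ satisfy $\beta_i(\xi)\neq0$ for all $i$, and choose signs $\varepsilon_i$ so that $\widetilde\beta_i=\varepsilon_i\beta_i$ is positive on $\xi$. Let $H_\beta$ be the image of Lebesgue measure on $\R_{\geq0}$ under $t\mapsto t\beta$. The distribution
$$
\phi^\vee=\varepsilon_1\cdots\varepsilon_n\,P(\partial)\big(\delta_{-\nu}*H_{\widetilde\beta_1}*\dots*H_{\widetilde\beta_n}\big)
$$
has Laplace transform $\int e^{-\lambda(x)}\phi^\vee(\lambda)\,d\lambda=\phi(x)$ for $x$ near $\xi$. So it depends only on $\phi$ and $\xi$. It is locally polynomial outside the proper affine subspaces $-\nu+\langle\beta_i\mid i\in I\rangle$.

\begin{definition}
For $\lambda$ outside these subspaces, $\JKRes^\xi(e^\lambda\phi)=\phi^\vee(\lambda)$.
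\end{definition}

We have $(Q\phi)^\vee=Q(\partial)\phi^\vee$ for $Q\in\R[\ft]$, and $\supp\phi^\vee\subset-\nu+\Cone(\widetilde\beta_i)$. In particular $\xi$ is proper and bounded below on $\supp\phi^\vee$. The residue vanishes if the $\beta_i$ do not span $\ft^*$. By homogeneity it also vanishes if $P/\prod\beta_i$ is homogeneous of degree greater than $-r$.

\begin{lemma}\label{Lem-unique}
Let $u$ be a distribution on an open set $B\subset\ft^*$ with $P(\partial)u=0$, where $P$ is a product of non-zero linear forms. If $\supp u\cap\{\xi\leq c\}$ is compact, then $u=0$ on $B\cap\{\xi<c\}$.
\end{lemma}

\begin{proof}
Suppose not. Choose $\xi'$ with $P(\xi')\neq0$, so close to $\xi$ that its minimum on $\supp u\cap\{\xi\leq c\}$ is attained at a point $a$ with $\xi(a)<c$. Near $a$, the distribution $u$ and all its derivatives vanish on the side $\xi'<\xi'(a)$. Let $\beta$ be a factor of $P$. A distribution which vanishes on that side and is killed by $\partial_\beta$ vanishes near $a$, because it is locally invariant under translations in a direction transverse to $\ker\xi'$. Removing the factors of $P$ one at a time, we get $u=0$ near $a$. This contradicts $a\in\supp u$.
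\end{proof}

\subsection{Equivariant residue}

We use variables $x\in\ft$ and $s\in\fs$. A \emph{pole} is a rational subspace $\fh\subset\ft\oplus\fs$ complementary to $\ft$. It is the graph of a linear map $h:\fs\to\ft$. (The poles of \cite{Sz} are the annihilators $\fh^\perp$.)

Let $\phi$ be a fraction on $\ft\oplus\fs$, and substitute $x+h(s)$ for $x$ in $e^\lambda\phi$. The factors of the denominator that vanish on $\fh$ become linear forms in $x$. Expand the inverses of the other factors in powers of $x$.

\begin{definition}
$\Res^\xi_\fh(e^\lambda\phi)$ is the function of $s$ obtained by applying $\JKRes^\xi$ in the variable $x$ to each term of this expansion.
\end{definition}

Only finitely many terms contribute. The result is zero unless the factors vanishing on $\fh$ span $\fh^\perp$. It is a finite sum of rational functions times exponentials. We identify such a sum with its expansion into homogeneous rational functions of $s$, and identities involving $e^{\tw}$ are understood degree by degree.

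\section{Formal integration}

This section prepares the proofs. Assumptions (C) and (P) are in force throughout, and $\mu_T^\xi$ stands for $\langle\mu_T,\xi\rangle$.

\subsection{Polar submanifolds}\label{sec-polar}

A \emph{polar submanifold} is a connected component $N$ of $M^\fh$, for some pole $\fh$, on which the generic stabilizer of $T$ is finite. Then $\fh=\fh_N$ is the generic isotropy algebra of $N$ in $\ft\oplus\fs$, so the polar submanifolds form a locally finite family. Let $L=L_N$ be the centralizer of $h(\fs)$ in $G$. It is connected, contains $T$ and preserves $N$. Moreover $\mu_G(N)\subset\fl^*$ and $N\subset\Sigma$. Thus $N$ is a Hamiltonian $L$-manifold with proper moment map, and $N^T=N\cap M^{T\times S}$ is compact. We call $N$ \emph{essential} if some point of $N$ has finite stabilizer in $L$. For $G=T$ every polar submanifold is essential.

\begin{definition}
A \emph{polarization} $\xi$ assigns to each polar submanifold $N$ a vector $\xi_N\in\ft$ on which no weight of $\N(N^T|N)$ vanishes. It is \emph{admissible} if $\mu_T^{\xi_N}|_N$ is proper and bounded below for every essential $N$. For $\alpha\in H_{T\times S}(M)$ we put
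$$
\EqRes^\xi\Big(e^\lambda\oint_M\alpha e^{\tw}\Big)=\sum_N\ \sum_{F\subset N^T}\Res^{\xi_N}_{\fh_N}\Big(e^\lambda\int_F\frac{\alpha e^{\tw}}{e\,\N(F|M)}\Big).
$$
\end{definition}

The sum is finite by (C). It includes every pair $(F,\fh)$ for which the residue can be non-zero. A generic vector of $\ft\oplus\fs$ \emph{induces} a polarization, with $\xi_N$ its projection to $\ft$ along $\fh_N$. The residue of \cite{Sz} is the one induced by a small perturbation of the generator of his circle.

\begin{lemma}\label{Lem-circle}
Suppose that (C) holds and that $\langle\mu_{T\times S},\xi_0\rangle$ is proper and bounded below. Then (P) holds, and every generic vector close to $\xi_0$ induces an admissible polarization.
\end{lemma}

\begin{proof}
The map $\mu_{T\times S}$ is proper, so its image is closed and convex \cite{LMTW}. A linear function that is proper and bounded below on a closed convex set remains so after a small perturbation. On $N$ the functions $\langle\mu_{T\times S},\xi\rangle$ and $\mu_T^{\xi_N}$ differ by a constant. This gives admissibility.

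Let $m\in\Sigma$. Its stabilizer in $G\times S$ surjects onto $S$, hence so does a maximal torus of the stabilizer. After moving $m$ by $G$, its isotropy algebra $\mathfrak u$ in $\ft\oplus\fs$ satisfies $\mathfrak u+\ft=\ft\oplus\fs$. Let $N'$ be the component of $M^{\mathfrak u}$ through $m$. On $N'$ the function $\langle\mu_{T\times S},\xi_0\rangle$ is a component of $\mu_T$ plus a constant, so $\mu_G|_{N'}$ is proper. The minimum set of this function on $N'$ is a compact Hamiltonian $T\times S$-manifold, so $N'$ contains a component $F$ of $M^{T\times S}$. Since $N'$ is determined by $F$ and a subset of the weights at $F$, the set $\Sigma$ is a finite union of sets $G\cdot N'$. This proves (P).
\end{proof}

The \emph{walls} in $\ft^*$ are the root hyperplanes and the affine subspaces $\mu_T(m)+\ft_m^\perp$, where $m\in M$ has isotropy algebra $\ft_m\neq0$. A compact subset of $M$ gives rise to finitely many walls. We call $\lambda$ a \emph{generic level} if it is on no wall. We call $\rho$ a \emph{generic direction} if it is parallel to no wall. In that case $t\rho$ is a generic level for all but countably many $t$.

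Let $\lambda$ be generic. Then the residues above are defined, and $\lambda$ is a regular value of $\mu_T$ and of $\mu_G$. By the cross-section theorem \cite{GS}, the preimage under $\mu_G$ of the open Weyl chamber containing $\lambda$ is a symplectic submanifold. Its normal bundle is trivial with fibre $\ft^\perp\subset\fg^*$ and has Euler class $\varpi_\lambda$. Its reduction by $T$ at $\lambda$ is the symplectic orbifold $M_\lambda$. We write $\kappa_\lambda:H_{T\times S}(M)\to H_S(M_\lambda)$ for the Kirwan map. The reduced equivariant symplectic form has class $\kappa_\lambda(\tw+\lambda)$. The notation $N_\lambda$, $\varpi^L_\lambda$ refers to the same constructions for the $L$-manifold $N$.

\subsection{Integration on singular spaces}\label{sec-int}

We use \v Cech cohomology with real coefficients \cite{Br}. Put $\EE=(S^{2n+1})^q$ and $\BB=\EE/S$, and write $X_\EE=X\times_S\EE$ for a locally compact $S$-space $X$. In any given range of degrees, $H_{S,c}(X)=H_c(X_\EE)$ and $\R[\fs]=H(\BB)$ for large $n$.

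\begin{lemma}\label{Lem-eps}
If $X^S$ is compact, there is a class $\epsilon\in H_{S,c}(X)$ whose restriction to $X^S$ is a non-zero polynomial $P\in\R[\fs]$.
\end{lemma}

\begin{proof}
Let $C$ be a compact invariant neighborhood of $X^S$. Its frontier is compact and has no fixed points. By the localization theorem, some $P\neq0$ vanishes in $H_S(\partial C)$. Lift $P$ to $H_S(C,\partial C)$ and extend by zero.
\end{proof}

We call a separable metrizable $X$ a \emph{pseudomanifold} of dimension $d$ if it has an invariant open subset $X^\circ$ which is an oriented $d$-manifold, and $X\setminus X^\circ$ is a countable union of manifolds of dimension at most $d-2$. With $d'=d+\dim\BB$ we then have
\begin{equation}\label{eq-top}
H^i_c(X_\EE)=0\quad(i>d'),\qquad H^{d'}_c(X^\circ_\EE)\simeq H^{d'}_c(X_\EE).
\end{equation}
Hence a locally constant weight $w:X^\circ\to\R$ defines a functional $\zeta\mapsto\int_{X_\EE}w\zeta$ on $H_c(X_\EE)$. The corresponding equivariant integral $\int_Xw\,\cdot:H_{S,c}(X)\to\R[\fs]$ is the $\R[\fs]$-linear map characterized by
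$$
\int_\BB b\int_Xw\eta=\int_{X_\EE}w\,b\eta\qquad(b\in H(\BB),\ n\text{ large}).
$$

\begin{definition}
If $X^S$ is compact and $\eta\in H_S(X)$, we put $\oint_Xw\eta=P^{-1}\int_Xw\,\epsilon\eta$, with $\epsilon$ and $P$ as in Lemma \ref{Lem-eps}.
\end{definition}

For a second choice $\epsilon',P'$, the class $P'\epsilon-P\epsilon'$ comes from $H_{S,c}(X\setminus X^S)$ and is therefore torsion. So the definition does not depend on the choice. For compact $X$ it gives the usual equivariant integral. For an orbifold, weighted by the inverse order of the generic stabilizer, it gives the fixed point sum used in \cite{Sz}, by the localization formula on orbifolds \cite{Me}.

\subsection{The formula on a polar submanifold}

In this subsection $S$ plays no role.

\begin{prop}\label{Prop-polar}
Let $L$ be a compact connected Lie group with maximal torus $T$. Let $N$ be a connected Hamiltonian $L$-manifold with proper moment map and compact $N^T$. Suppose that no weight of $\N(N^T|N)$ vanishes on $\xi\in\ft$, and that either
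\begin{enumerate}
\item[(a)] $\mu_T^\xi$ is proper and bounded below, or
\item[(b)] every point of $N$ has infinite stabilizer in $L$.
\end{enumerate}
Then for $\gamma\in H_T(N)$ and generic $\lambda$,
$$
\int_{N_\lambda}\kappa_\lambda(\gamma e^{\tw+\lambda})=\JKRes^\xi\Big(\varpi^L_\lambda\,e^\lambda\oint_N\gamma e^{\tw}\Big).
$$
\end{prop}

\begin{proof}
Let $\theta=\sum_ax^a\theta_a$ be a $T$-equivariant form such that $\mu_T$ is proper on its support. Its twisted Duistermaat-Heckman distribution is
$$
\DHd(\theta)=\sum_a\partial^a(\mu_T)_*(\theta_ae^\omega).
$$
We use the following standard properties (cf. \cite{JK}, \cite{Pa}). We have $\DHd(P\theta)=P(\partial)\DHd(\theta)$. By Stokes' theorem $\DHd$ vanishes on the equivariant differentials of such forms. If $\theta$ has compact support, the Laplace transform of $\DHd(\theta)$ is $\int_N\theta e^{\tw}$. If $\theta$ is closed, then $\DHd(\theta)$ is smooth near a regular value $\lambda$ of $\mu_T$, and its value there is the integral of the Kirwan image of $\theta e^{\tw+\lambda}$ over $\mu_T^{-1}(\lambda)/T$. For the last property one replaces $\theta$ by a basic form near the level and applies Fubini's theorem.

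Write $\fl^*=\ft^*\oplus\fn$ and $\mu_L=(\mu_T,\mu_\fn)$. Orient $\fn$ so that its Euler class is $\varpi^L_\lambda$, and let $\tau$ be a compactly supported equivariant Thom form of $\fn$. Put
$$
f=\DHd(\gamma\,\mu_\fn^*\tau),\qquad g=\Big(\varpi^L_\lambda\oint_N\gamma e^{\tw}\Big)^\vee .
$$
The distribution $f$ does not depend on the choice of $\tau$. Shrinking the support of $\tau$ shows that $\supp f\subset\mu_L(N)\cap\ft^*$. The orbifold $N_\lambda$ is the transverse zero set of $\mu_\fn$ in $\mu_T^{-1}(\lambda)/T$. So the two sides of the asserted identity are $f(\lambda)$ and $g(\lambda)$.

Let $B\subset\ft^*$ be an open ball. We claim that
\begin{equation}\label{eq-ode}
P(\partial)(f-g)=0\quad\text{on }B
\end{equation}
for some product $P$ of non-zero linear forms. Choose a relatively compact invariant open set $N'\subset N$ containing $N^T$ and the compact set $\mu_T^{-1}(\overline B)\cap\supp\mu_\fn^*\tau$. Then $f|_B$ depends only on the class of $\gamma$ in $H_T(N')$. By the localization theorem \cite{AB}, there is a product $P$ of non-zero linear forms such that
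$$
P\gamma=\sum_{F\subset N^T}i_{F*}\gamma_F\ \text{ in }H_T(N'),\qquad\gamma_F=\frac{P\,\gamma|_F}{e\,\N(F|N)}\in H_T(F).
$$
Represent $i_{F*}\gamma_F$ by a form with compact support. As $\mu_\fn$ vanishes on $F$, the Laplace transform of $\DHd(i_{F*}\gamma_F\cdot\mu_\fn^*\tau)$ is $\varpi^L_\lambda\int_F\gamma_Fe^{\tw}$. The sum of these functions is $P\varpi^L_\lambda\oint_N\gamma e^{\tw}$, which is the Laplace transform of $P(\partial)g$. This proves \eqref{eq-ode}.

Fix $c>\xi(\lambda)$. In case (a) the set $(\supp f\cup\supp g)\cap\{\xi\leq c\}$ is compact. Take $B$ containing this set and $\lambda$. Lemma \ref{Lem-unique} gives $f=g$ near $\lambda$.

In case (b) the orbifold $N_\lambda$ is empty, and we must show that $g(\lambda)=0$. Take $B$ containing $\lambda$ and $\supp g\cap\{\xi\leq c\}$. By (b) and properness, $\mu_L(N)\cap B$ lies in finitely many walls. Since $f$ has finite order on $B$, there is a polynomial $Q\neq0$ on $\ft^*$ with $Qf=0$ on $B$. By \eqref{eq-ode} and the Leibniz rule, $P(\partial)^{n}\big(Q(f-g)\big)=0$ on $B$ for $n>\deg Q$. Hence $P(\partial)^n(Qg)=0$ on $B$, and Lemma \ref{Lem-unique} gives $Qg=0$ near $\lambda$. As $g$ is a polynomial near $\lambda$, it vanishes there.
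\end{proof}

\section{Equivariant Jeffrey-Kirwan theorem}

We first compare the two sides of \eqref{eq-generic} one polar submanifold at a time. We then let the level tend to $0$ along a ray. Near a singular level, the integrals that we need localize to the quotient $M_0$, and for reasons of dimension they can be computed on its open stratum. Assumptions (C) and (P) remain in force.

\subsection{Generic levels}

Let $\lambda$ be generic and let $N$ be a polar submanifold with pole $\fh$. Since $\fh$ acts trivially on $N$, the substitution of $x+h(s)$ for $x$ identifies $H_{T\times S}(N)$ with $H_T(N)\otimes\R[\fs]$. For $\alpha\in H_{T\times S}(M)$ put
$$
\gamma_N(\alpha)=\frac{\alpha|_N}{e\,\N(N|M)}\cdot\frac{\varpi_\lambda}{\varpi^L_\lambda}.
$$
We make the substitution in this expression and expand it as a series of classes of $H_T(N)$ of increasing degree, with coefficients rational in $s$. The substitution does not change $\varpi^L_\lambda$. It turns $\tw+\lambda$ into $\tw_N+\lambda+\ell_N$, where $\tw_N=\omega-\mu_T$ and
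$$
\ell_N(s)=\lambda(h(s))-\langle\mu_{T\times S}|_N,(h(s),s)\rangle .
$$

\begin{lemma}\label{Lem-split}
Put $I_\lambda(\alpha)=\oint_{M_\lambda}\kappa_\lambda(\alpha)$. Then
\begin{align}
I_\lambda(\alpha)&=\sum_N\int_{N_\lambda}\kappa_\lambda(\gamma_N(\alpha)),\label{eq-I}\\
I_\lambda(\alpha e^{\tw+\lambda})&=\sum_Ne^{\ell_N}\int_{N_\lambda}\kappa_\lambda\big(\gamma_N(\alpha)e^{\tw_N+\lambda}\big),\label{eq-L}\\
\EqRes^\xi\Big(\varpi_\lambda e^\lambda\oint_M\alpha e^{\tw}\Big)&=\sum_Ne^{\ell_N}\JKRes^{\xi_N}\Big(\varpi^L_\lambda e^\lambda\oint_N\gamma_N(\alpha)e^{\tw_N}\Big).\label{eq-R}
\end{align}
In any ball, the function $\lambda\mapsto I_\lambda(\alpha)$ is locally constant outside finitely many walls, which do not depend on $\alpha$.
\end{lemma}

\begin{proof}
A point $m\in\mu_G^{-1}(\lambda)$ has finite stabilizer in $G$. Its image in $M_\lambda$ is therefore fixed by $S$ exactly when its isotropy algebra in $\ft\oplus\fs$ is a pole. So $M_\lambda^S$ is the disjoint union of the $N_\lambda$, and it is compact by (P). The cross-section of $N$ is the intersection of $N$ with the cross-section of $M$. The normal bundles of these cross-sections have Euler classes $\varpi^L_\lambda$ and $\varpi_\lambda$. Hence the Euler class of $\N(N_\lambda|M_\lambda)$ is the Kirwan image of $e\,\N(N|M)\,\varpi_\lambda^L/\varpi_\lambda$. This gives \eqref{eq-I} and \eqref{eq-L}.

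For $F\subset N^T$ we have $e\,\N(F|M)=e\,\N(F|N)\cdot e\,\N(N|M)|_F$. The weights of the first factor vanish on $\fh$, and those of the second do not. So the expansion defining $\Res_\fh$ is the one defining $\gamma_N$, which gives \eqref{eq-R}.

By (P), only finitely many $N$ meet the preimage of a ball under $\mu_G$. For each of them, $\mu_L|_N$ is a proper submersion along the preimage of the complement of finitely many walls in that ball. The last assertion follows from \eqref{eq-I} and Ehresmann's theorem.
\end{proof}

\begin{thm}\label{Thm-generic}
Assume (C) and (P). For a polarization $\xi$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\xi$ is admissible.
\item[(b)] Formula \eqref{eq-generic} holds for all generic $\lambda$ and all $\alpha\in H_{T\times S}(M)$.
\item[(c)] Formula \eqref{eq-generic} holds for all generic $\lambda$ and all $\alpha\in H_{G\times S}(M)$.
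\end{enumerate}
\end{thm}

\begin{proof}
Assume (a). Apply Proposition \ref{Prop-polar} to each term of the series $\gamma_N(\alpha)$, using case (a) of the proposition if $N$ is essential and case (b) if it is not. The sums \eqref{eq-L} and \eqref{eq-R} then agree term by term. This proves (b), and (b) contains (c).

Assume (c). Near a generic level, both sides of \eqref{eq-generic} are polynomials in $\lambda$ in each degree in $s$. For the left side this follows from the local constancy of $I_\lambda$. Applying $p(\partial)$, with $p\in\R[\ft]$, replaces $\alpha$ by $p\alpha$ on both sides. Since $H_{G\times S}(M)$ generates $H_{T\times S}(M)$ over $\R[\ft]$, we get (b).

Assume (b), and let $N$ be essential. Take for $\alpha$ the image in $H_{T\times S}(M)$ of the Thom class of the closed submanifold $N$. It restricts to $e\,\N(N|M)$ on $N$ and to zero on $M\setminus N$. Only the components $F\subset N^T$ occur in $\oint_M\alpha e^{\tw}$, and all their denominators vanish on $\fh_N$. So only $N$ contributes to the residue. The right side of \eqref{eq-generic} therefore vanishes unless $\lambda$ lies in
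$$
C=\bigcup_{F\subset N^T}\big(\mu_T(F)+C_F\big),
$$
where $C_F$ is the cone generated by the weights of $\N(F|N)$, polarized by $\xi_N$. The set $C$ is closed, and $\xi_N$ is proper and bounded below on it.

The other polar submanifolds do not meet $N$ at the level $\lambda$. By \eqref{eq-L}, the left side of \eqref{eq-generic} is
$$
e^{\ell_N}\int_{N_\lambda}\kappa_\lambda\Big(\frac{\varpi_\lambda}{\varpi^L_\lambda}\,e^{\tw_N+\lambda}\Big).
$$
The integral is a polynomial in $s$ with leading term $\vol(N_\lambda)\prod\beta(h(s))$. The product is over the factors $\beta$ of $\varpi_\lambda$ that are not roots of $L$, so it is not zero. Hence every generic point of $\Delta=\mu_L(N)\cap\ft^*$ lies in $C$.

As $N$ is connected and essential, $\mu_L$ is a submersion on a dense open subset of $N$. So the generic points are dense in $\Delta$, and $\Delta\subset C$. The minimum of $\xi_N$ on a coadjoint orbit of $L$ is attained at a point of $\ft^*$. Consequently, for every $c$,
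$$
\{m\in N\mid\mu_T^{\xi_N}(m)\leq c\}\subset\mu_L^{-1}\big(L\cdot(C\cap\{\xi_N\leq c\})\big).
$$
The set on the right is compact. This proves (a).
\end{proof}

\begin{remark}
Let $G=T$. The sets $\mu_T(N)$ are closed and convex. So \eqref{eq-generic} holds for some polarization if and only if none of them contains a line. For $M=T^*S^1$, $T=S^1$ and trivial $S$, the moment map is proper, there are no fixed points, and each $M_\lambda$ is a point. Thus properness alone does not suffice.
\end{remark}

\subsection{Singular levels}

Fix a generic direction $\rho$. By Lemma \ref{Lem-split}, $I_{t\rho}(\alpha)$ has the same value for all small $t>0$ such that $t\rho$ is generic. We denote this value by $I^\rho(\alpha)$.

\begin{lemma}\label{Lem-Taylor}
Let $\xi$ be admissible and $\alpha\in H_{T\times S}(M)$. For small $t>0$ the function $\EqRes^\xi(\varpi_\rho e^{t\rho}\oint_M\alpha e^{\tw})$ agrees with an analytic function of $t\in\R$, whose Taylor series at $0$ is
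$$
\sum_{j\geq0}\frac{t^j}{j!}\,I^\rho(\rho^j\alpha e^{\tw}).
$$
\end{lemma}

\begin{proof}
For small $t>0$ the residue is a fixed finite sum of terms $t^jR(s)e^{\nu(s)+t\rho(h(s))}$ with $R$ rational and $\nu\in\fs^*$. By Theorem \ref{Thm-generic} it equals $I^\rho(\alpha e^{\tw}e^{t\rho})$ for all but countably many small $t$. In each degree in $s$ both expressions are polynomials in $t$, so their coefficients agree.
\end{proof}

We need the local models of Marle and Guillemin-Sternberg (\cite{GS}, \cite[\S2]{SL}). For a closed subgroup $K\subset G$ and a symplectic representation $V$ of $K$, put
$$
Y=G\times_K(\fk^\perp\times V),\qquad\mu_Y[g,\nu,v]=g\cdot(\nu+\mu_V(v)),
$$
where $\fg^*=\fk^\perp\oplus\fk^*$ is an orthogonal splitting. We call $Y$ an \emph{isolated model} if $\mu_V^{-1}(0)=\{0\}$. In that case
\begin{equation}\label{eq-growth}
|\mu_Y|^2\geq|\nu|^2+c|v|^4\quad\text{for some }c>0.
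\end{equation}
So the reduction $Y_\rho=\mu_Y^{-1}(\rho)/T$ is compact, and $Y_{t\rho}$ shrinks to $G/K$ as $t\to0$. Scaling $(\nu,v)$ to $(t\nu,\sqrt t\,v)$ identifies $Y_\rho$ with $Y_{t\rho}$.

The next proposition is stated with an extra map $\sigma$, so that it also covers the hyperK\"ahler case. Let $E$ be a unitary representation of $G\times S$ and let $\sigma:M\to E$ be a smooth equivariant map. Put
$$
A=\mu_G^{-1}(0)\cap\sigma^{-1}(0),\qquad\pi:A\to X=A/G .
$$
We make the following assumption.
\begin{enumerate}
\item[(N)] $X$ is a pseudomanifold of dimension $d$, and each component of $X^\circ$ has an isolated model $Y$ with the following property. Every orbit over that component has a neighborhood in $M$ which is $G$-equivariantly diffeomorphic, preserving orientations, to a neighborhood of $0\times G/K\times0$ in $\R^d\times Y\times E$. Under this diffeomorphism $\mu_G$ becomes $\mu_Y$ and $\sigma$ becomes the projection to $E$.
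\end{enumerate}
Define $k$ by $2k=\dim M-\dim G-r-\dim_\R E-d$. Then $Y_\rho$ is empty or is a compact orbifold of dimension $2k$. For $p\in\R[\ft]$ we get a locally constant weight $c_p=\int_{Y_\rho}\kappa_\rho(p)$ on $X^\circ$.

\begin{prop}\label{Prop-special}
Assume (N). Let $\alpha\in H_{G\times S}(M)$ and $\bar\alpha\in H_S(X)$ satisfy $\alpha|_A=\pi^*\bar\alpha$, and let $p\in\R[\ft]$ be homogeneous of degree $j$. Then
$$
I^\rho\big(p\,e(E)\,\alpha\big)=
\begin{cases}
0&\text{if }j<k,\\
\oint_Xc_p\,\bar\alpha&\text{if }j=k.
\end{cases}
$$
\end{prop}

\begin{proof}
For $\delta>0$ let $A_\delta=\{|\mu_G|\leq\delta,\ |\sigma|\leq\delta\}$. Let $\tau$ be an equivariant Thom form of $E$ with compact support in the open ball of radius $\delta$. For $\zeta\in H_{T\times S,c}(A_\delta)$ and generic $\lambda$ with $|\lambda|\leq\delta$, the class $\kappa_\lambda(\zeta\,\sigma^*\tau)$ on $M_\lambda$ has compact support. We put
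$$
J_\lambda(\zeta)=\int_{M_\lambda}\kappa_\lambda(\zeta\,\sigma^*\tau)\in\R[\fs].
$$
This does not change if we decrease $\delta$, keeping $\delta\geq|\lambda|$, and restrict $\zeta$. The closed sets $A_\delta$ decrease to $A$, so continuity of \v Cech cohomology gives $H_{T\times S,c}(A)=\varinjlim H_{T\times S,c}(A_\delta)$. Hence every $\zeta\in H_{T\times S,c}(A)$ determines a germ at $t=0^+$ of the function $t\mapsto J_{t\rho}(\zeta)$ on generic $t$. We call this germ $J(\zeta)$.

By (P), the space $\{|\mu_G|\leq1\}/G$ has compact fixed set. Choose $\epsilon$ and $P$ for it as in Lemma \ref{Lem-eps}. For $|\lambda|\leq1$ the orbifold $M_\lambda$ maps properly to this space, and so does $X$. So $\epsilon$ can be used to compute the formal integrals over all of them. The class of $\sigma^*\tau$ in $H_{T\times S}(M)$ is $e(E)$. Therefore
$$
P\cdot I^\rho\big(p\,e(E)\,\alpha\big)=J(p\,\epsilon\,\alpha|_A)=J\big(p\,\pi^*(\epsilon\bar\alpha)\big).
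$$
It remains to show, for $\eta\in H_{S,c}(X)$, that $J(p\,\pi^*\eta)$ is $0$ if $j<k$ and is $\int_Xc_p\eta$ if $j=k$.

Repeat the construction of $J$ with $M_\EE$ in place of $M$, integrating over $(M_{t\rho})_\EE$. Multiplying by $p$ as before, we get a linear map $J'$ from $H_c(X_\EE)$ to germs of real functions. It satisfies
$$
J'(b\eta)=\int_\BB b\,J(p\,\pi^*\eta)\qquad(b\in H(\BB)).
$$
By Poincar\'e duality on $\BB$, it suffices to compute $J'$. The dimension of $(M_{t\rho})_\EE$ is $d'+2k+\dim_\R E$. So $J'$ vanishes except in degree $d'+2(k-j)$. If $j<k$, then $J'=0$ by \eqref{eq-top}.

Let $j=k$. By \eqref{eq-top}, $H^{d'}_c(X_\EE)$ is spanned by the oriented generators $\zeta$ of the groups $H^{d'}_c(O\times O')$. Here $O\subset X^\circ$ is a small ball in a chart given by (N), and $O'\subset\BB$ is a ball over which $\EE$ is trivialized. For small $\delta$, \eqref{eq-growth} shows that the part of $(A_\delta)_\EE$ in this chart is $O\times O'\times Z_\delta$, with $Z_\delta\subset Y\times E$ compact. So we may extend $\pi^*\zeta$ to $(A_\delta)_\EE$ by pulling $\zeta$ back to this open subset and extending by zero.

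In the chart, $(M_{t\rho})_\EE$ is an open subset of the product of $O\times O'$ with the vector bundle over $Y_{t\rho}$ associated to $E$. This identification preserves orientations. Indeed, the tangent space of $M$ is the symplectic direct sum of the tangent space of $M_\lambda$, the tangent space of the coadjoint orbit, and $\ft\oplus\ft^*$, so the orientation of $M_\lambda$ is determined by that of $M$ and by $\mu_G$. The class $\zeta$ has integral $1$ over $O\times O'$, and $\tau$ has integral $1$ over the fibres $E$. Thus
$$
J'(\zeta)=\int_{Y_{t\rho}}\kappa_{t\rho}(p)=c_p=\int_{X_\EE}c_p\,\zeta .\qedhere
$$
\end{proof}

Now take $E=0$, so that $X=M_0$, and suppose that $M_0$ is not empty. By Sjamaar and Lerman \cite{SL}, $M_0$ is a locally finite union of connected symplectic manifolds, its strata. Let $d$ be their maximal dimension and $M_0^\circ$ the union of the strata of dimension $d$. Near an orbit over $M_0^\circ$, the local normal form identifies $M$ with $\R^d\times Y$. Here $K$ is the stabilizer and $V$ is the non-trivial part of the symplectic slice. The model $Y$ is isolated: if $v\neq0$ and $\mu_V(v)=0$, the points $(y,[1,0,tv])$ with $y\in\R^d$ and $t>0$ would lie over a stratum of dimension greater than $d$. It follows that $M_0^\circ$ is open and that (N) holds. Put
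$$
v_\rho=\vol(Y_\rho).
$$
This is a locally constant function on $M_0^\circ$. If $M_0$ is connected, then so is $M_0^\circ$ \cite[\S5]{SL}, and $v_\rho$ is a number.

The class $\tw$ descends to $M_0$. To see this, consider the map from the Borel construction of $\mu_G^{-1}(0)$ for $G\times S$ to that of $M_0$ for $S$. Its fibres are the classifying spaces $BG_m$, which are connected and have $H^1=0$. The restriction of $\tw$ to $BG_m$ is $-\mu_G(m)|_{\fg_m}=0$. By the Leray spectral sequence there is a unique $\tw_0\in H^2_S(M_0)$ with $\pi^*\tw_0=\tw|_{\mu_G^{-1}(0)}$.

\begin{thm}\label{Thm-singular}
Assume (C) and (P). Let $\xi$ be admissible, let $\rho$ be a generic direction, and put $2k=\dim M-\dim G-r-\dim M_0$. If $\alpha\in H_{G\times S}(M)$ and $\bar\alpha\in H_S(M_0)$ satisfy $\alpha|_{\mu_G^{-1}(0)}=\pi^*\bar\alpha$, then as $t\to0^+$
$$
\EqRes^\xi\Big(\varpi_\rho\,e^{t\rho}\oint_M\alpha e^{\tw}\Big)=t^k\oint_{M_0}v_\rho\,\bar\alpha e^{\tw_0}+O(t^{k+1}).
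$$
Suppose in addition that $M_0$ is connected and that some point of $M$, at any level, has finite stabilizer in $G$. Then $v_\rho>0$ for all generic $\rho$ in a non-empty open cone, and for such $\rho$
\begin{equation}\label{eq-limit}
\oint_{M_0}\bar\alpha e^{\tw_0}=\lim_{t\to0^+}\frac1{t^kv_\rho}\EqRes^\xi\Big(\varpi_\rho\,e^{t\rho}\oint_M\alpha e^{\tw}\Big),
\end{equation}
where $M_0^\circ$ has weight $1$.
\end{thm}

\begin{proof}
Apply Proposition \ref{Prop-special} to the homogeneous components of $\alpha e^{\tw}$, with $p=\rho^j/j!$. By Lemma \ref{Lem-Taylor}, the Taylor coefficients of the residue vanish in degrees below $k$. The coefficient of $t^k$ is $\oint_{M_0}c_p\bar\alpha e^{\tw_0}$ with $p=\rho^k/k!$. The model $Y$ retracts to $G/K$, where its equivariant symplectic form vanishes. So the reduced form of $Y_\rho$ has class $\kappa_\rho(\rho)$, and $c_p=v_\rho$.

If one point has finite stabilizer, then such points are dense in $M$. Hence $\mu_Y$ is a submersion somewhere, and the cone $\mu_Y(Y)\cap\ft^*$ has non-empty interior. For generic $\rho$ in this interior, $Y_\rho$ is not empty and $v_\rho>0$.
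\end{proof}

The first corollary contains the theorem of \cite[\S4.2]{Sz}, by Lemma \ref{Lem-circle}.

\begin{corollary}\label{Cor-stable}
In the situation of the first part of Theorem \ref{Thm-singular}, suppose that the points with finite stabilizer are dense in $\mu_G^{-1}(0)$. Give $M_0^\circ$ the orbifold weight $1/|K|$. Then
$$
\oint_{M_0}\bar\alpha e^{\tw_0}=\lim_{t\to0^+}\EqRes^\xi\Big(\frac{\varpi}{|W|}\,e^{t\rho}\oint_M\alpha e^{\tw}\Big).
$$
\end{corollary}

\begin{proof}
Along $M_0^\circ$ the group $K$ is finite. So $V=0$ and $Y=T^*(G/K)$. The reduction $Y_\rho$ is the quotient of a flag manifold by $K$, and $k$ is the number of positive roots. We have $\varpi=\varpi_\rho\,p$ with $p=\varpi_{-\rho}$ of degree $k$. The class $\kappa_\rho(p)$ is the Euler class of the tangent bundle of $Y_\rho$, so $c_p=|W|/|K|$. By Lemma \ref{Lem-Taylor} the limit equals $I^\rho(p\,\alpha e^{\tw})/|W|$. Proposition \ref{Prop-special} finishes the proof.
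\end{proof}

The second corollary covers actions with infinite generic stabilizer. Let $U_0$ be a faithful unitary representation of $G$ of dimension $n$, and put $U=\C\oplus U_0^{\oplus n}$. Let $U(1)$ act on $U$ by scalars, with weight $y$, and let $S$ act trivially.

\begin{corollary}\label{Cor-all}
Assume (C), and suppose that some component of $\mu_{T\times S}$ is proper and bounded below. Then, whatever the singularities of $M_0\neq\emptyset$ and the stabilizers on $M$, formula \eqref{eq-limit} for the $G\times U(1)$-manifold $M\times U$ computes $\oint_{M_0}\bar\alpha e^{\tw_0}$. The function under the residue is
$$
\frac{\varpi_\rho\,e^{t\rho}}{\prod_u(u+y)}\oint_M\alpha e^{\tw},
$$
where $u$ runs over the weights of $T$ on $U$ and $\rho$ lies in an open cone of $\ft^*\oplus\R y$.
\end{corollary}

\begin{proof}
The zero level of $G\times U(1)$ in $M\times U$ is $\mu_G^{-1}(0)\times\{0\}$, so the quotient is still $M_0$. The fixed set of the maximal torus of $G\times U(1)\times S$ is $M^{T\times S}\times\{0\}$. Add a large multiple of the moment map of $U(1)$ to the given component. The sum is proper and bounded below on $M\times U$, so Lemma \ref{Lem-circle} applies. The group $G\times U(1)$ acts freely at the points $(1,u_1,\dots,u_n)\in U$ for which the $u_i$ form a basis of $U_0$. Finally, $\mu_{G\times S}$ is proper. By \cite{LMTW} its fibres are connected and $\mu_S(\mu_G^{-1}(0))$ is convex, so $M_0$ is connected.
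\end{proof}

\subsection{HyperK\"ahler version}

Let $M$ be a connected hyperK\"ahler manifold on which $G$ acts with hyperK\"ahler moment map $(\mu_\R,\mu_\C)$. A central level can be absorbed into $\mu_\R$. As in \cite[\S4.3]{Sz}, let $S$ act on $(M,\omega_\R)$ in a Hamiltonian way, commuting with $G$, so that $\mu_\C$ is equivariant for a complex representation of $G\times S$ on $\fg^*_\C$. The conditions (C), (P), admissibility and the form $\tw$ refer to $(M,\omega_\R)$. Put
$$
A=\mu_\R^{-1}(0)\cap\mu_\C^{-1}(0),\qquad X=A/G,\qquad d=\dim M-4\dim G.
$$
By Dancer and Swann \cite{DS}, the orbit types decompose $X$ into a locally finite union of hyperK\"ahler manifolds. We let $X^\circ$ be the union of those of dimension $d$, with the orbifold weight.

\begin{thm}\label{Thm-HK}
Assume (C) and (P), let $\xi$ be admissible, and let $\rho$ be a generic direction. Suppose that the pieces of $X$ with infinite stabilizer have dimension less than $d$. If $\alpha\in H_{G\times S}(M)$ and $\alpha|_A=\pi^*\bar\alpha$, then
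$$
\oint_X\bar\alpha e^{\tw_0}=\lim_{t\to0^+}\EqRes^\xi\Big(\frac{\varpi\,e(\fg_\C^*)}{|W|}\,e^{t\rho}\oint_M\alpha e^{\tw}\Big),
$$
where $e(\fg_\C^*)$ is the product of the weights of $T\times S$ on $\fg^*_\C$.
\end{thm}

\begin{proof}
We check (N) for $E=\fg_\C^*$ and $\sigma=\mu_\C$. At a point $m\in A$ with finite stabilizer $K$, the map $(\mu_\R,\mu_\C)$ is a submersion. Let $H$ be the orthogonal complement of the quaternionic span of $\fg\cdot m$. It has dimension $d$. The equivariant submersion theorem, applied on a slice, identifies a neighborhood of the orbit with an open subset of $G\times_K(H\times\fg^*\times E)$, in which $\mu_\R$ and $\mu_\C$ are induced by the projections. The orientations agree because $\mu_\C$ is holomorphic.

The orbit lies over $X^\circ$ exactly when $K$ acts trivially on $H$. In that case the model is $\R^d\times T^*(G/K)\times E$. So $X^\circ$ is open, and by hypothesis the remaining pieces have dimension at most $d-4$. This proves (N), with $k$ equal to the number of positive roots. As in Corollary \ref{Cor-stable}, we have $c_p=|W|/|K|$ for $p=\varpi_{-\rho}$. By Lemma \ref{Lem-Taylor} the limit is $I^\rho(p\,e(E)\,\alpha e^{\tw})/|W|$, and Proposition \ref{Prop-special} applies.
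\end{proof}

When $(0,0)$ is a regular value the hypothesis on the pieces is empty. The assumption $(\ft^*_\C)^S=\{0\}$ of \cite{Sz} is not needed.

\section{Applications}

We give three computations, which also show what the hypotheses do. In each of them $M$ is a vector space, $T$ and $S$ are circles, and $x$ and $s$ generate their weight lattices.

\subsection{A moment map that is not proper}

Let $G=T$ and let $M=\C^3$ have weights $x$, $s-x$ and $-s-x$. A positive combination of these weights is zero. So $\mu_{T\times S}$ is not proper, and the theorem of \cite{Sz} does not apply. The set $\Sigma$ is the union of the three coordinate axes, and these are the polar submanifolds. Hence (C) and (P) hold, and $\xi=(1,-1,-1)$ is admissible. Theorem \ref{Thm-generic} gives
$$
\oint_{M_\lambda}\kappa_\lambda(e^{\tw+\lambda})=\EqRes^\xi\frac{e^{\lambda x}}{x(s-x)(-s-x)}=
\begin{cases}
-1/s^2&\lambda>0,\\
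-\cosh(\lambda s)/s^2&\lambda<0.
\end{cases}
$$
The quotient at the singular level $0$ is $\C^2$ with weights $\pm s$. Both limits equal its integral $-1/s^2$, in agreement with Corollary \ref{Cor-stable}. No single vector of $\ft\oplus\fs$ is positive on all three weights. By Theorem \ref{Thm-generic}, no polarization induced by such a vector gives the right answer at all levels.

\subsection{A level without stable points}

Let $G=SU(2)$ act on $M=\mathfrak{sl}_2(\C)$, and let $S$ act by scalars. The weights are $s$ and $s\pm2x$. The zero level consists of the normal matrices, and all of them have infinite stabilizer. We have $M_0=\C/\{\pm1\}$, $K=T$ and $V=0$. Thus $k=0$. The reduction $Y_\rho$ is a point with stabilizer $\{\pm1\}$, so $v_\rho=1/2$. For $\rho=x$ only the pole $x=-s/2$ contributes, and
$$
\EqRes^\xi\frac{-2x\,e^{tx}}{s(s+2x)(s-2x)}=\frac{e^{-ts/2}}{4s}.
$$
Theorem \ref{Thm-singular} gives $\oint_{M_0}1=1/(2s)$, which is correct since $M_0$ is a line of weight $2s$. The right side of \eqref{eq-Sz} equals $-1/8$. So \eqref{eq-Sz} does not extend to this level.

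\subsection{A singular hyperK\"ahler quotient}

Let $G=SU(2)$ act on $M=\C^2\otimes\C^n$, and let $S$ act by scalars. The hyperK\"ahler quotient $X$ at $0$ is the affine cone over the variety of isotropic planes in $\C^n$, with coordinates of weight $2s$. Since $G$ is semisimple, there is no central parameter with which to perturb the level. Only the origin has a non-trivial stabilizer, and $d=4(n-3)$. So Theorem \ref{Thm-HK} applies for $n\geq4$. The weights on $\fg^*_\C$ are $2s$ and $2s\pm2x$, and we obtain
$$
\oint_X1=\Res_{x=-s}\frac{-16\,s\,x^2}{(s^2-x^2)^{n-1}}\,dx=\frac4{n-2}\binom{2n-6}{n-3}\frac1{(2s)^{2n-6}}.
$$
For $n=4,5,6$ the numerical factor is $4,8,20$. These are the degrees of the varieties of isotropic planes. For $n=3$ the residue equals $4$, while $X$ is a single point. Hence the hypothesis on dimensions in Theorem \ref{Thm-HK} cannot be omitted.

\end{document}
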